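\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\fl{\mathfrak l}
\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}
\newcommand\fp{\mathfrak p}
\newcommand\fs{\mathfrak s}
\newcommand\fw{\mathfrak w}
\newcommand\fz{\mathfrak z}
\newcommand\fc{\mathfrak c}
\newcommand\fd{\mathfrak d}
\newcommand\fe{\mathfrak e}
\newcommand\ff{\mathfrak f}
\newcommand\fg{\mathfrak g}
\newcommand\so{\mathfrak{so}}
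\newcommand\su{\mathfrak{su}}
\newcommand\syp{\mathfrak{sp}}
\newcommand\spin{\mathfrak{spin}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\Spin{Spin}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\SU{SU}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\Sq{Sq}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\Hom{Hom}

\begin{document}

\title{The degree of symmetry of compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest dimension of the isometry group of a Riemannian metric on an arbitrary compact connected Lie group, together with the metrics attaining it. Biinvariant metrics are the most symmetric ones if and only if the group has no simple factor of type $D_4$. Each such factor raises the maximum by $14$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The \emph{degree of symmetry} $N(M)$ of a closed smooth manifold $M$ is the largest dimension of a compact Lie group acting smoothly and effectively on $M$. Equivalently, it is the maximum of the dimension of the isometry group $I(M)$ over all Riemannian metrics on $M$. A metric attaining the maximum is called \emph{most symmetric}.

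The question whether the natural metric of a compact homogeneous space is most symmetric goes back to W.-Y.~Hsiang~\cite{hsiang}, who studied it for the Stiefel manifolds $\SO(n)/\SO(n-2)$. See \cite{exotic} for exotic spheres and \cite{kmss} for products. We answer the question for all group manifolds. If $G$ is a compact connected Lie group, let $s$ be the dimension of its center and let $\delta$ be the number of simple ideals of type $D_4$ in its Lie algebra. The isometry group of a biinvariant metric on $G$ has dimension $2\dim G-s$.

\begin{maintheorem}\label{A}
The degree of symmetry of a compact connected Lie group $G$ is
\[
N(G)=2\dim G-s+14\,\delta .
\]
In particular, biinvariant metrics are most symmetric if and only if $\delta=0$.
\end{maintheorem}

For left invariant metrics on simple groups, the bound $2\dim G$ follows from a theorem of Ochiai and Takahashi~\cite{ot}; see Ozeki~\cite{ozeki} for the semisimple case. These results concern transitive actions, whereas Theorem~\ref{A} allows any cohomogeneity. The term $14\delta$ comes from the diffeomorphism $\Spin(8)\cong S^7\times\Spin(7)$, so that for instance $N(\SO(8))=28+42=70$.

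The upper bound depends only on the homotopy type and is rigid. Let $G'$ be the universal cover of the commutator subgroup of $G$. Let $G^\flat$ be obtained from $G'$ by replacing every factor $\Spin(8)$ with $\Spin(7)$.

\begin{maintheorem}\label{B}
Let $M$ be a closed Riemannian manifold homotopy equivalent to a compact connected Lie group $G$. Then $\dim I(M)\le 2\dim G-s+14\delta$. If equality holds, then $M$ is homogeneous and its universal cover is isometric to
\[
\R^s\times (S^7)^\delta\times G^\flat,
\]
where the factors carry flat, round and biinvariant metrics, respectively.
\end{maintheorem}

The proof rests on a splitting of the loop group. If $\dim I(M)$ exceeds $2\dim G-s$, then some simple factor of $I(M)$ has a large principal isotropy group. We show that the looped homotopy fiber of its orbit map is a retract of $\Omega G'$ as an H-space. Such retracts are very restricted, although they are abundant at individual primes: $S^7$ splits off $\Spin(7)$ at the prime $2$, and $S^{2n-1}$ splits off $\Spin(2n)$ at every odd prime. In a product of simple groups, different factors could supply a retract at different primes, so the general case does not follow from the simple one. We use the prime $2$ to show that the fiber begins in degree seven, and the prime $3$ to count its generators in that degree.

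Several ingredients are classical. The reduction of dimension estimates to simple factors goes back to Mann~\cite{mann}. The use of the first Pontryagin class and the local theory of multiaxial actions are due to Hsiang and Hsiang~\cite{hh1} and Davis~\cite{davis}. Our computation in K-theory is in the spirit of Adams and Atiyah~\cite{aa}. For related results on stable indecomposability of loop groups see \cite{hubbuck}, \cite{iriye}.

Section~\ref{sec:prelim} collects preliminary facts. Large isotropy algebras are defined and classified in Section~\ref{sec:large}. Retracts of loop groups are studied in Section~\ref{sec:retracts}, and in Section~\ref{sec:actions} they are constructed from actions with large isotropy. Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{sec:proof}. We close with some open questions.

\section{Preliminaries}\label{sec:prelim}

All Lie algebras are compact. We write $B_\fl$ for the Killing form of $\fl$ and $\fz(\fl)$ for its center. Homology has integer coefficients unless otherwise stated. An H-space $Y$ is an \emph{H-retract} of an H-space $Z$ if there are H-maps $\iota\colon Y\to Z$ and $\rho\colon Z\to Y$ with $\rho\iota\simeq\mathrm{id}$. For a map $M\to X$, the pair $(X,M)$ is formed with the mapping cylinder.

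Let $G$ be a simply connected compact Lie group. Then $G$ is $2$-connected, $H^4(G;\Q)=0$, and the even homotopy groups of $G$ are finite. The homology of $\Omega G$ is free and concentrated in even degrees. The algebra $H^*(G;\F_2)$ is generated by elements of odd degree. For odd $p$, the generators of even degree of $H^*(G;\F_p)$ can be taken of the form $\beta\mathcal P^iy$ with $i\ge1$ and $y$ of odd degree. See \cite{bott}, \cite{mt} for these facts.

The following observation is the method of~\cite{hh1}.

\begin{lemma}\label{lm:killing}
Let a compact connected simple Lie group $L$ act on a connected manifold $M$ with $H^4(M;\Q)=0$, and let $\fn$ be the principal isotropy algebra. Then $B_\fn=\kappa B_\fl|_\fn$ for a constant $\kappa$. In particular, $\fn$ is abelian or semisimple.
\end{lemma}

\begin{proof}
Let $N$ be the connected subgroup with Lie algebra $\fn$. A principal orbit has trivial normal bundle, so the real Pontryagin class $p_1(L/N)$ vanishes. Up to a nonzero factor, this class is the image of $B_\fl|_\fn-B_\fn\in H^4(BN;\R)$. The kernel of $H^4(BN;\R)\to H^4(L/N;\R)$ is spanned by $B_\fl|_\fn$.
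\end{proof}

\begin{lemma}\label{lm:lens}
Let $G$ be a simply connected compact Lie group and let $Z$ be a space with a $(c+1)$-connected map to $B\Z_p$, where $p$ is prime. Then every map $f\colon Z\to G$ induces zero on $H^q(G;\F_p)$ for $0<q\le c$, provided that $p=2$ or $q$ is even.
\end{lemma}

\begin{proof}
The map $H^q(B\Z_p;\F_p)\to H^q(Z;\F_p)$ is bijective for $q\le c$ and injective for $q=c+1$. Let $x$ be a counterexample of least degree $q$.

If $p=2$, then $x$ is indecomposable, so $q$ is odd and $\Sq^1x$ is decomposable. By minimality, $f^*\Sq^1x=0$. But $\Sq^1$ is injective on the odd degree cohomology of $B\Z_2$, a contradiction.

If $p$ is odd, products of classes of odd degree vanish on $B\Z_p$. Hence $f^*$ kills the decomposable elements of degree $q$, and we may take $x=\beta\mathcal P^iy$. Then $f^*y\ne0$ and therefore $f^*\beta y\neq0$, contradicting minimality.
\end{proof}

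\begin{lemma}\label{lm:examples}
Every compact connected Lie group $G$ has a metric whose isometry group has dimension at least $2\dim G-s+14\delta$.
\end{lemma}

\begin{proof}
By triality, $\Spin(8)$ is the group of all $(A,B,C)\in\SO(8)^3$ with $A(x)B(y)=C(xy)$ for all octonions $x,y$. The subgroup defined by $A(1)=1$ is $\Spin(7)$. For a unit octonion $u$, the Moufang identity shows that $\theta(u)=(L_u,R_u,L_uR_u)$ lies in $\Spin(8)$. Thus $(u,g)\mapsto\theta(u)g$ is a diffeomorphism $S^7\times\Spin(7)\to\Spin(8)$. The center of $\Spin(8)$ is generated by $\theta(-1)$, which acts as the antipodal map of $S^7$, and by the center of $\Spin(7)$.

Hence $G'\cong(S^7)^\delta\times G^\flat$, and the center of $G'$ commutes with the action of $\SO(8)^\delta\times G^\flat\times G^\flat$. This group has dimension $2\dim G'+14\delta$, and its action descends to $[G,G]$. Finally, $G$ is diffeomorphic to $[G,G]\times T^s$.
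\end{proof}

\section{Large Isotropy Algebras}\label{sec:large}

\begin{definition}
Let $\fl$ be simple and let $\fn\subsetneq\fl$ be semisimple or zero. Let $\fw$ be the centralizer of $\fn$ and let $\fm$ be the orthogonal complement of $\fn\oplus\fw$. Put
\[
\eps(\fl,\fn)=\dim\fn+\dim\fz(\fw)-\dim\fm .
\]
Note that $\eps(\fl,0)=0$. We call $(\fl,\fn)$ \emph{large} if $\fn\ne0$, $\eps(\fl,\fn)\ge0$, and $B_\fn=\kappa B_\fl|_\fn$ for a constant $\kappa$.
\end{definition}

\begin{lemma}\label{lm:ineq}
Let $\fl=\fz\oplus\fl_1\oplus\dots\oplus\fl_q$ with $\fz$ abelian and the $\fl_i$ simple. Let $\fp\subset\fl$ be a subalgebra containing no nonzero ideal of $\fl$, and put $\fn_i=[\fp,\fp]\cap\fl_i$. Then
\[
2\dim\fp-\dim\fl\le\sum_i\eps(\fl_i,\fn_i)-\dim\fz .
\]
Assume equality holds and that, for each $i$, either $\fn_i=0$ or $\fw_i=0$. Then the $\fl_i$ with $\fn_i=0$ are grouped in isomorphic pairs, and $\fp$ is the sum of the $\fn_i$ and of one diagonal subalgebra for each pair.
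\end{lemma}

\begin{proof}
Write $\fp=\bigoplus\fn_i\oplus\fd\oplus\fc$, where $\fc$ is the center and $\fd$ is the sum of the remaining simple ideals. Let $\fd_i,\fc_i\subseteq\fw_i$ be the projections of $\fd$ and $\fc$ to $\fl_i$. Each simple ideal of $\fd$ projects nontrivially to at least two of the $\fl_i$, so $2\dim\fd\le\sum\dim\fd_i$. Since $\fc\cap\fz=0$, we have $\dim\fc\le\sum\dim\fc_i$.

Let $a_i$ be the dimension of the projection of $\fc_i$ to $[\fw_i,\fw_i]$. The centralizer of $\fc_i$ in $\fw_i$ contains $\fd_i\oplus\fc_i$ and has codimension at least $2a_i$. Also $\dim\fc_i\le a_i+\dim\fz(\fw_i)$. Therefore
\[
2\dim\fn_i+\dim\fd_i+2\dim\fc_i\le 2\dim\fn_i+\dim\fw_i+\dim\fz(\fw_i)-a_i=\dim\fl_i+\eps(\fl_i,\fn_i)-a_i .
\]
Summing gives the inequality. In the case of equality, all $a_i$ vanish, $\fd_i=\fl_i$ whenever $\fn_i=0$, and each simple ideal of $\fd$ projects onto exactly two of the $\fl_i$. The last assertion follows.
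\end{proof}

\begin{proposition}\label{prop:large}
Up to automorphisms of $\fl$, every large pair occurs in Table~\ref{t:large}.
\end{proposition}

\begin{table}[ht]
\begin{tabular}{|c|l|l|l|}
\hline
Type & $(\fl,\fn)$ & Conditions & $\eps$\\
\hline\hline
A & $(\so(K+j),\so(K))$ & $K\ge\max(4,2j+1)$ & $\binom K2-Kj$, plus $1$ if $j=2$\\
  & $(\su(K+j),\su(K))$ & $K\ge2j$ & $K(K-2j)$\\
  & $(\syp(K+j),\syp(K))$ & $K\ge2j$ & $K(2K+1-4j)$\\
  & $(\fg_2,\su(3))$, $(\so(7),\fg_2)$ & & $2$, $7$\\
\hline
B & $(\so(8),\fg_2)$, $(\so(9),\spin(7))$, $(\ff_4,\so(8))$ & & $0$, $6$, $4$\\
\hline
C & $(\su(2K),\syp(K))$ & $K\ge3$ & \\
  & $(\syp(2K),\syp(K)\oplus\syp(K))$ & $K\ge2$ & \\
  & $(\so(2K),\su(K))$ & $K\ge5$ & \\
  & $(\ff_4,\so(9))$, $(\fe_6,\ff_4)$, $(\fe_6,\so(10))$ & & \\
  & $(\fe_7,\fe_6)$, $(\fe_7,\so(12))$, $(\fe_8,\fe_7)$ & & \\
\hline
\end{tabular}
\medskip
\caption{Large pairs. Throughout, $j\ge1$.}\label{t:large}
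\end{table}

\begin{proof}
Use the inner product $-B_\fl$, and let $(Z_a)$ be an orthonormal basis of $\fn\oplus\fw$ adapted to $\fn$ and $\fz(\fw)$. For $X\in\fm$, the operator $\operatorname{ad}X$ is skew and maps $\fn\oplus\fw$ to $\fm$. Hence $|X|^2\ge2\sum_a|[X,Z_a]|^2$. Summing over an orthonormal basis of $\fm$ gives
\[
2(1-\kappa)\dim\fn+2\dim\fz(\fw)\le\dim\fm\le\dim\fn+\dim\fz(\fw),
\]
so $\kappa\ge\frac12$. For a simple ideal of $\fn$ with dual Coxeter number $h$ and Dynkin index $i$ in $\fl$ we have $\kappa=h/(i\,h^\vee(\fl))$. Moreover $h<h^\vee(\fl)$, as one sees from the smallest representations if $\fl$ is classical and from the ranks if $\fl$ is exceptional. Thus all simple ideals of $\fn$ have index one and the same dual Coxeter number $h\ge h^\vee(\fl)/2$. We now use the list of subalgebras of index one~\cite{dynkin}. For classical $\fl$, we let $j$ be the dimension of the subspace fixed by $\fn$ in the defining representation.

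\emph{$\fl=\su(k)$, $k\geq3$.} The ideals are standard subalgebras $\su(K)$ or $\syp(K)$ acting on orthogonal subspaces of dimension at least $k/2$. There are two ideals only for $\su(K)^2\subset\su(2K)$, where $\eps=-1$. For $\fn=\su(K)$ we get $\eps=K(K-2j)$. For $\fn=\syp(K)$ with $K\ge2$ and $j\ge1$ we get $\eps=2K+2-4Kj<0$. The pair $(\su(4),\syp(2))$ is $(\so(6),\so(5))$.

\emph{$\fl=\syp(k)$, $k\ge2$.} The ideals are standard subalgebras $\syp(K)$ with $k\le2K+1$, acting on orthogonal subspaces. For one ideal, $\eps=K(2K+1-4j)$. We have $\eps<0$ for $\syp(K)^2\subset\syp(2K+1)$ and for $\syp(1)^3\subset\syp(3)$. This leaves $\syp(K)^2\subset\syp(2K)$, which for $K=1$ is $\so(4)\subset\so(5)$.

\emph{$\fl=\so(k)$, $k\ge7$.} Here $h\ge3$. An ideal is $\so(K)$ acting on $\R^K$, $\su(K)$ on $\R^{2K}$, $\syp(K)$ on $\R^{4K}$, $\fg_2$ on $\R^7$, or $\spin(7)$ on $\R^8$. These subspaces have dimension at least $h+2>k/2$ and are orthogonal for different ideals, so $\fn$ is simple. Computing $\eps$, we find that $\eps\ge0$ requires $K\ge2j+1$ in the first case and $j=0$ in the second. It is impossible in the third, and it requires $j\le1$ in the last two. In $\so(8)$, triality takes $\su(4)$ and $\spin(7)$ to $\so(6)$ and $\so(7)$.

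\emph{$\fl$ exceptional.} The condition on $h$ leaves the following subalgebras: $\su(2)$, $\su(3)$ in $\fg_2$; $\so(7)$, $\so(8)$, $\so(9)$ in $\ff_4$; $\su(6)$, $\so(8)$, $\so(9)$, $\so(10)$, $\ff_4$ in $\fe_6$; $\so(11)$, $\so(12)$, $\ff_4$, $\fe_6$ in $\fe_7$; and $\fe_7$ in $\fe_8$. For those not in the table, $\fn\oplus\fw$ has less than half the dimension of $\fl$, so $\eps<0$.
\end{proof}

To a pair of type A we associate the defining representation $V=\F^k$ of $\fl$, where $k=K+j$ and $\F$ is $\R$, $\C$ or $\mathbb H$. For $(\fg_2,\su(3))$ and $(\so(7),\fg_2)$ we take $V=\R^7$ and $V=\R^8$, respectively, with $j=1$ and $K=k-1$. In all cases $\fn$ is the pointwise stabilizer of a $j$-dimensional subspace of $V$, and the associated simply connected homogeneous space is the Stiefel manifold of $j$-frames in $V$. Put $d=\dim_\R\F$ and $c=d(K+1)-2$. This Stiefel manifold is $c$-connected, and
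\begin{equation}\label{eq:range}
k\ge3j,\qquad c\ge\max(3,2dj).
\end{equation}

We need two consequences of the classification of real representations of simple groups whose principal isotropy groups have positive dimension~\cite[Table~A]{hh2}. Let $U$ be such a representation of $\fl$, with principal isotropy algebra $\fn$.
\begin{itemize}
\item[(R1)] If $(\fl,\fn)$ is of type A, then $U$ is the sum of $j$ copies of $V$ and a trivial representation.
\item[(R2)] The pair $(\fl,\fn)$ is not of type C.
\end{itemize}

\section{Retracts of Loop Groups}\label{sec:retracts}

\begin{theorem}\label{thm:retract}
Let $G$ be a simply connected compact Lie group with exactly $\delta$ factors $\Spin(8)$. Let $Y$ be a noncontractible H-retract of $\Omega G$ with $H_2(Y)=0$. Then $Y$ is $5$-connected, and $H_6(Y)$ is free of rank at least $1$ and at most $\delta$.
\end{theorem}

We deduce this from a statement about simple groups.

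\begin{lemma}\label{lm:simple}
Let $G$ be simple and simply connected, and let $m\ge2$. Let $Y$ be a $(2m-1)$-connected H-space with $H_{2m}(Y)$ free of finite rank. Let $\beta\colon Y\to\Omega G$ and $\alpha\colon\Omega G\to Y$ be H-maps.
\begin{enumerate}
\item If $m\ne3$, then $\alpha\beta$ is nilpotent on $H_{2m}(Y;\F_2)$.
\item If $m=3$, then $\alpha\beta$ has rank at most one on $H_6(Y;\F_3)$, and it is zero unless $G=\Spin(8)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:retract}]
The space $Y$ is simply connected and its homology is free and even. Let $2m\ge4$ be the first positive degree in which the homology is nonzero. Write $G=\prod G_i$ with $G_i$ simple. Let $g_i\colon Y\to\Omega G_i\to Y$ be obtained by composing $\iota$, the projection to $\Omega G_i$, its inclusion, and $\rho$. On $H_{2m}(Y)=\pi_{2m}(Y)$ we have $\sum g_i=\mathrm{id}$.

Suppose $m\ne3$. Every composite of some of the $g_i$ factors through one of the $\Omega G_i$, so it is nilpotent on $H_{2m}(Y;\F_2)$ by Lemma~\ref{lm:simple}. By Levitzki's theorem, a semigroup of nilpotent matrices can be put in strictly upper triangular form. This contradicts $\sum g_i=\mathrm{id}$. Hence $m=3$, and the bound on the rank follows from part~(2) of the lemma.
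\end{proof}

It remains to prove Lemma~\ref{lm:simple}. Put $f=\beta\alpha$. Let $P^m\subseteq H^{2m}(\Omega G;\Q)$ be the space of primitive classes. The matrix entries of $\alpha\beta$ on $H_{2m}(Y)$ are the numbers $\langle\alpha^*\eta,\beta_*y\rangle$ with $\eta\in H^{2m}(Y)$ and $y\in H_{2m}(Y)$. Here $\alpha^*\eta$ is an \emph{integral primitive} class and $\beta_*y$ is a \emph{spherical} class.

\subsection{Classical groups}
Let $G$ be $\SU(n)$, $\Sp(n)$, or $\Spin(N)$ with $N\ge7$. The double suspension $\sigma^2\colon H^{2m+2}(BG;\Q)\to P^m$ is onto and kills decomposables. In the usual torus coordinates $t_i$, put
\[
u_m=\sigma^2\Big(\frac1{m+1}\sum t_i^{m+1}\Big),
\]
where $m$ is odd unless $G=\SU(n)$. For $G=\Spin(2n)$ put also $\chi=\sigma^2(t_1\cdots t_n)\in P^{n-1}$. These classes span the primitives.

Let $Q$ be $\C P^{n-1}$, $\C P^{2n-1}$, or the complex quadric of dimension $N-2$, respectively, with hyperplane class $x=t_1$. Bott~\cite{bott} constructs a map $\gamma\colon Q\to\Omega G$ such that, with suitable sign conventions, $\gamma^*\sigma^2$ is differentiation with respect to $t_1$. Thus $\gamma^*u_m=x^m$ and $\gamma^*\chi=t_2\cdots t_n$, and $\gamma^*$ is injective on $P^m$.

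A complex representation $\tau$ of $G$ gives a map $\Omega G\to\Omega U\simeq\Z\times BU$. It hence gives a class $\xi_\tau\in\tilde K(\Omega G)$ with $\ch\xi_\tau=\sigma^2\ch\tau$. For the defining representation, $\ch\xi_\tau$ is $\sum u_m/m!$ if $G=\SU(n)$ and $2\sum u_m/m!$ otherwise. Chern characters are integral on spheres. So $u_m$ takes values in $m!\,\Z$, respectively $\frac12m!\,\Z$, on spherical classes.

Assume first that $(G,m)\ne(\Spin(2n),n-1)$ and $P^m\neq0$. An integral primitive class is $qu_m$ with $qx^m$ integral. Thus $q\in\Z$ if $G=\SU(n)$, and $2q\in\Z$ in any case. Its values on spherical classes are integers in $m!\,\Z$, respectively $\frac14m!\,\Z$. They are even if $m\ne3$ and divisible by $3$ if $m=3$. This proves the lemma in this case.

Now let $G=\Spin(2n)$ and $m=n-1$. The group $H^{2m}(Q)$ has the basis $\frac12(x^m\pm t_2\cdots t_n)$, given by the two families of maximal linear subspaces.

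If $n$ is odd, the integral primitive classes are integer multiples of $\chi$. The value of $\chi$ on a spherical class is the Euler number of a $2n$-plane bundle over $S^{2n}$. It is even, since $w_{2n}=\Sq^2w_{2n-2}=0$ for such a bundle by Wu's formula.

If $n=4$, an integral primitive class is $au_3+b\chi$ with $a,b\in\frac12\Z$. Modulo $3$, its value on a spherical class $y$ is $b\langle\chi,y\rangle$. This proves~(2).

Finally let $n\ge6$ be even. We localize at $2$. The classes in $P^m$ which become integral on $Q$ form the lattice
\[
\Lambda=\{au_m+b\chi\mid a\pm b\in\Z_{(2)}\}.
\]
The map $f^*$ preserves each $P^l$ and vanishes on it for $l<m$. The leading term of a Chern character on $Q$ is integral, so $f^*\ch_m\xi_\tau\in\Lambda$ for every $\tau$. The defining representation gives $f^*u_m\in\frac12m!\,\Lambda\subseteq4\Lambda$.

Let $\xi_\pm$ belong to the half-spin representations. The sum and the difference of their characters are $\prod2\cosh(t_i/2)$ and $\prod2\sinh(t_i/2)$. Hence
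\[
\gamma^*\ch(\xi_++\xi_-)=2^{n-1}\tanh(x/2),\qquad \ch(\xi_+-\xi_-)=\chi .
\]
So $\ch_m\xi_+=\frac12(c_mu_m+\chi)$, where $c_m$ is the $m$-th Taylor coefficient of $\tanh$. It is $2$-integral, because $\tanh z=g/(1+g)$ with $g=\frac12(e^{2z}-1)\in z\Z_{(2)}[[z]]$. It follows that $f^*\chi\in2\Lambda$. That is, $f^*\chi=au_m+b\chi$ with $a,b\in\Z_{(2)}$ and $a\equiv b \bmod 2$. The element $\gamma^*(f^*-b)(\xi_+-\xi_-)$ of $K(Q)\otimes\Z_{(2)}$ has Chern character $ax^m$.

We claim that $x^m$ is not a Chern character, so that $a$ and $b$ are even. Granting this, the matrix of $f^*$ in the basis $u_m,\chi$ has even entries. By the Cayley--Hamilton theorem, $(f^*)^2$ maps the lattice of integral primitive classes into twice itself. Thus $(\alpha\beta)^3$ vanishes modulo $2$, which proves~(1).

Suppose the claim is false. Push forward to $\C P^{2m+1}$ and put $y=e^x-1$. By the Riemann--Roch theorem,
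\[
x^m(1-e^{-2x})=y^{m+1}(1+y)^{-2}(2+y)\Big(\frac{\log(1+y)}y\Big)^m
\]
lies in $\Z_{(2)}[y]/(y^{2m+2})$. Substitute $y=2w$. It follows that for $3\le i\le m$ the coefficient of $w^i$ in
\[
F(w)=(1+w)\Big(\frac{\log(1+2w)}{2w}\Big)^m
\]
is divisible by $2^{i-1}$, hence by $4$. Since $\log(1+2w)/2w\equiv1-w+2w^3$ modulo $4$ and $m=n-1$ is odd,
\[
F(w)\equiv(1-w)^n+2w(1+w)^{n+1}\pmod4 .
\]
Reducing modulo $2$, we see that $\binom ni$ is even for $3\le i<n$, and by symmetry for all $0<i<n$. So $n$ is a power of $2$ and $n\ge8$. But then the coefficient of $w^{n/2}$ is congruent to $\binom n{n/2}\equiv2$ modulo $4$. This contradiction proves the claim.

\subsection{Exceptional groups}
Here $P^3=0$, which proves~(2). For~(1) it suffices to show that a power of $f_*$ vanishes on $H_*(\Omega G;\F_2)$ in positive degrees.

We use the description of this Hopf algebra over the Steenrod algebra by Kono and Kozima~\cite{kk}; see also \cite[Section~3]{choi}. It has one algebra generator $b_i$ in each of the following degrees $i$.
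\[
\begin{array}{ll}
G_2: & 2,4,10\\
F_4: & 2,4,10,14,22\\
E_6: & 2,4,8,10,14,16,22\\
E_7: & 2,4,8,10,14,16,18,22,26,34\\
E_8: & 2,4,8,14,16,22,26,28,34,38,46,58
\end{array}
\]
Whenever both generators exist, we have $\Sq^{j-i}_*b_j\equiv b_i$ modulo decomposables for the pairs $(i,j)$ in the list
\begin{equation}\label{eq:links}
\begin{gathered}
(2,4),\ (4,8),\ (8,16),\ (14,16),\ (10,14),\ (14,22),\\
(22,26),\ (26,28),\ (10,18),\ (18,34),\ (34,38),\ (38,46).
\end{gathered}
\end{equation}
Furthermore, $b_{10}$ for $G_2,F_4$ and $b_{34},b_{58}$ for $E_8$ are primitive and satisfy
\begin{equation}\label{eq:squares}
\Sq^2_*b_{10}=b_4^2\ne0,\qquad \Sq^2_*b_{34}=b_{16}^2\ne0,\qquad \Sq^2_*b_{58}=b_{28}^2\ne0 .
\end{equation}

Some power $e$ of $f_*$ is idempotent in degrees at most $58$. It commutes with the product, the coproduct and the Steenrod operations, and $e(b_2)=0$. Suppose $e$ is nonzero in some positive degree, and let $i$ be the least such degree. Then $e$ kills the decomposables of degree $i$. Since it is idempotent, $e(b_i)\equiv b_i$ modulo decomposables.

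Modulo decomposables, $e$ multiplies each generator by $0$ or $1$, and generators linked in~\eqref{eq:links} have the same multiplier. So no chain of links leads from $i$ to a smaller degree. This leaves only the three cases in~\eqref{eq:squares}. By minimality of $i$, the class $e(b_i)$ is primitive and is annihilated by $\Sq^2_*$. A decomposable primitive class is a square, and there are no nonzero squares in degrees congruent to $2$ modulo $4$. Hence $e(b_i)=b_i$, contradicting~\eqref{eq:squares}. This completes the proof of Lemma~\ref{lm:simple}.\qed

\section{Actions with Large Isotropy}\label{sec:actions}

In this section, $M$ is a complete Riemannian manifold homotopy equivalent to a simply connected compact Lie group, and $L$ is a simply connected compact Lie group acting isometrically on $M$. The orbit space $X=M/L$ is simply connected. We denote the homotopy fiber of $\pi\colon M\to X$ by $\Phi$.

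Let $P\to X$ be the canonical map from the projective plane of $\Omega X$, see~\cite{stasheff}. The space $P$ is obtained from $\Sigma\Omega X$ by attaching a cone. It is therefore covered by three open sets, each contractible in $P$.

\begin{lemma}\label{lm:split}
If $P\to X$ lifts to $M$ up to homotopy, then $\Omega\Phi\to\Omega M$ is the inclusion of an H-retract.
\end{lemma}

\begin{proof}
The restriction of the lift to $\Sigma\Omega X$ is adjoint to a right homotopy inverse $\Omega X\to\Omega M$ of $\Omega\pi$. This is an H-map because its adjoint extends over $P$, see~\cite[Chapter~8]{stasheff}. Loop multiplication now gives a homotopy equivalence $\Omega\Phi\times\Omega X\to\Omega M$. It is an H-map, since $M$ is an H-space and so $\Omega M$ is homotopy commutative.
\end{proof}

\begin{proposition}\label{prop:A}
Let $L=L_1\times\dots\times L_r$ with $L_i$ simple. Let $\fn_i$ be the principal isotropy algebra of $L_i$, and assume that every $(\fl_i,\fn_i)$ is of type A. Assume further that $r=1$, or that $d_ij_i\le2$ for all $i$. Then each $L$-orbit is the product of the corresponding $L_i$-orbits, the $L_i$-orbits are $c_i$-connected, and $\Omega\Phi$ is an H-retract of $\Omega M$.
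\end{proposition}

\begin{proof}
\emph{Step 1: The slices.} Fix $i$ and omit it from the notation. In the three classical families, $\fl=\fn\oplus(\F^K\otimes\F^j)\oplus\fw$, and the $\fn$-submodules of the middle term correspond to the subspaces of $\F^j$. In the other two cases, $\fn$ is maximal. It follows that a subalgebra containing $\fn$ has an ideal $\fs\supseteq\fn$ which is the pointwise stabilizer of a subspace $E\subseteq\F^j$. The complementary ideal embeds in the algebra of skew-Hermitian endomorphisms of $E$, so it contains no copy of $\fn$.

Applying this to isotropy algebras, we obtain for each $x\in M$ and each $i$ a canonical subspace $E_{i,x}\subseteq V_i$ of dimension $j_i-a_i(x)$, where $a_i(x)\ge0$. Its pointwise stabilizer $S_{i,x}\subseteq L_i$ is connected and normal in $L_x$. Put $S_x=\prod S_{i,x}$.

By (R1), the nontrivial part of the representation of $S_{i,x}$ on the normal space of $L_i\cdot x$ is
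\[
U_i=\Hom_{\F_i}(\F_i^{a_i},E_{i,x}^\perp).
\]
The Killing fields of the other factors are fixed by $S_{i,x}$, so $U_i$ is normal to $L\cdot x$. For $l\ne i$, the semisimple group $S_{l,x}$ acts on $U_i$ through the multiplicity space $\F_i^{a_i}$. This space has real dimension at most $2$, so the action is trivial. Thus the normal space of $L\cdot x$ is $U_1\oplus\dots\oplus U_r\oplus U_0$, where $S_x$ acts trivially on $U_0$.

Let $M^\circ$ be the set of points at which all $a_i$ vanish. It meets the slice in those $(A_1,\dots,A_r,v)$ for which all $A_i$ are injective. The noninjective $A_i$ form a set of codimension $d_i(K_i+1)=c_i+2$. Hence $M^\circ\to M$ is $(c+1)$-connected, where $c=\min c_i\ge3$. The spaces $E_{i,x}$ form $L$-equivariant vector bundles $E_i$ over $M^\circ$.

\emph{Step 2: $L_x=S_x$ for $x\in M^\circ$.} The group $L_x/S_x$ acts faithfully on $\bigoplus E_{i,x}$. If it is nontrivial, choose $S_x\subset\Gamma\subseteq L_x$ with $\Gamma/S_x\cong\Z_p$ for a prime $p$. We may assume that $\Z_p$ acts nontrivially on $E_{1,x}$. The space $Z=L/\Gamma$ is a free $\Z_p$-quotient of a product of Stiefel manifolds, so it has a $(c+1)$-connected map to $B\Z_p$. Under the orbit map $Z\to M^\circ$, the bundle $E_1$ pulls back to the flat bundle defined by this nontrivial representation of $\Z_p$.

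If $r>1$, this flat bundle has real rank at most two and has nonzero first Stiefel--Whitney class or Euler class. But $E_1$ is trivial, since $M^\circ$ is $2$-connected. This is a contradiction.

If $r=1$, the flat bundle has a nonzero Stiefel--Whitney class (for $p=2$) or mod $p$ Pontryagin class (for odd $p$) of positive degree at most $2dj$. By~\eqref{eq:range} this degree is at most $c$, so the corresponding class of $E_1$ extends from $M^\circ$ to $M$. This contradicts Lemma~\ref{lm:lens}.

\emph{Step 3: $L_x=S_x$ for all $x$.} Let $g=(g_i)\in L_x$. It acts on $U_i$ by $A\mapsto g_iAh_i$, where $h_i$ is an isometry of $\F_i^{a_i}$; indeed, its composite with $A\mapsto g_i^{-1}A$ commutes with $S_{i,x}$. So $g$ preserves the set of tuples $(A_1,\dots,A_r,0)$ of isometric embeddings, on which $S_x$ is transitive. Choose $g'\in S_x$ such that $g'g$ fixes one such tuple. Then $g'g$ fixes a point $y\in M^\circ$ of the slice. By Step~2, $g'g\in S_y\subseteq S_x$, so $g\in S_x$. This proves the assertions about the orbits.

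\emph{Step 4: The lift.} The maps $A_i\mapsto A_i^*A_i$ identify $X$ locally with the product of $U_0$ and the cones of positive semidefinite Hermitian $a_i\times a_i$ matrices. The set $X^\circ=M^\circ/L$ corresponds to the positive definite matrices. Thus $X$ is a topological manifold with boundary and $X^\circ$ is its interior. In particular, $P\to X$ can be deformed into $X^\circ$.

By Step~2, the $E_i$ descend to vector bundles $\bar E_i$ over $X^\circ$, and $M^\circ\to X^\circ$ is the bundle of tuples of isometric embeddings $\bar E_i\to V_i$. The pullback of $\bar E_i$ to $P$ is trivial over each of three open sets covering $P$. Using a partition of unity, it embeds isometrically in the trivial bundle of rank $3j_i$, and $3j_i\le k_i$ by~\eqref{eq:range}. These embeddings define a lift $P\to M^\circ$, and Lemma~\ref{lm:split} applies.
\end{proof}

\begin{proposition}\label{prop:BC}
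Let $L$ be simple with principal isotropy algebra $\fn$. Then $(\fl,\fn)$ is not of type C. If it is of type B, then $\Omega\Phi$ is an H-retract of $\Omega M$, and the reduced rational cohomology of every orbit vanishes in degrees at most $c$. Here $c=6$ for $(\so(8),\fg_2)$ and $c=7$ for the other two pairs.
\end{proposition}

\begin{proof}
Let $N$ be the connected subgroup with Lie algebra $\fn$.

For type B we have $\fw=0$. At a principal point with isotropy algebra $\fn$, the fixed point set of $N$ is therefore tangent to the normal space of the orbit. So the normal distribution on the regular part is integrable, which means that the action is polar~\cite[Section~1]{gz}. For a polar action of a compact connected group on a complete simply connected manifold, the closure of a chamber in a section projects homeomorphically onto the orbit space~\cite{at}. Thus $\pi$ has a continuous right inverse, and Lemma~\ref{lm:split} applies. The orbits other than fixed points are finitely covered by $S^7\times S^7$ or $S^7$ for the first pair, by $S^{15}$ or $S^8$ for the second, and by $F_4/\Spin(8)$ or the Cayley plane for the third.

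For type C, the $\fn$-module $\fm$ is irreducible and generates $\fl$. By (R2), $L$ has no fixed points. Hence every isotropy algebra containing $\fn$ lies in $\fn\oplus\fw$. As $\fw$ is $0$, $\R$ or $\su(2)$, it contains no other conjugate of $\fn$. Let $W$ be the normalizer of $N$ modulo $N$. It follows that $L/N\times M^N\to M$ is a principal $W$-bundle.

The even homotopy groups of $W$ and $M$ are finite, so the same holds for $L/N$. This implies that the degrees of the basic invariants of $\fn$ occur among those of $\fl$, with multiplicities. In type C this holds only for $(\su(2K),\syp(K))$ and $(\fe_6,\ff_4)$. In these two cases $W$ is finite, so $L/N$ is a direct factor of the simply connected manifold $M$. Then $\Omega(L/N)$ is an H-retract of $\Omega M$ whose first nonzero reduced homology lies in degree $4$ or $8$, respectively. This contradicts Theorem~\ref{thm:retract}.
\end{proof}

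\section{Proof of the Main Results}\label{sec:proof}

By Lemma~\ref{lm:examples}, Theorem~\ref{A} follows from Theorem~\ref{B}. Let $M$ be as in Theorem~\ref{B}. Its universal cover $\tilde M$ is homotopy equivalent to $G'$.

\subsection{Reduction to simple factors}
Integrating harmonic one-forms gives the Albanese map $M\to T^s$. It is equivariant with respect to a homomorphism $I(M)^0\to T^s$. Let $L_0$ be the identity component of the kernel and let $\fp$ be its principal isotropy algebra. The product of a basis of $H^1(M;\R)$ is nonzero. So the Albanese map is onto, and by Sard's theorem it is a submersion on a nonempty open set. The $L_0$-orbits lie in its fibers, whence
\[
\dim\fl_0/\fp\le\dim M-s=\dim G'.
\]

Let $\fl_i$ be the simple ideals of $\fl_0$. Put $\fn_i=[\fp,\fp]\cap\fl_i$ and $\eps_i=\eps(\fl_i,\fn_i)$. Lemma~\ref{lm:ineq} gives
\begin{equation}\label{eq:main}
\dim I(M)\le s+\dim\fl_0\le s+2\dim G'+\sum_i\eps_i-\dim\fz(\fl_0).
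\end{equation}
Since $s+2\dim G'=2\dim G-s$, we have to show that $\sum\eps_i\le14\delta$.

The simply connected group $L_i$ with Lie algebra $\fl_i$ acts on $\tilde M$, with principal isotropy algebra $\fp\cap\fl_i$. If $\fn_i\ne0$, this algebra equals $\fn_i$ by Lemma~\ref{lm:killing}. If in addition $\eps_i\ge0$, then $(\fl_i,\fn_i)$ is large, and we call $L_i$ a \emph{large factor}. Let $X_i=\tilde M/L_i$ and let $\Phi_i$ be the homotopy fiber of $\tilde M\to X_i$.

\begin{lemma}\label{lm:one}
If $L_i$ is a large factor, then $\Omega\Phi_i$ is a $5$-connected H-retract of $\Omega\tilde M$ with $H_6(\Omega\Phi_i)\ne0$. Moreover $\eps_i\le14$, with equality only for $(\so(8),\so(7))$. If $\eps_i>0$, the pair $(\fl_i,\fn_i)$ is of type A with $d_ij_i\le2$.
\end{lemma}

\begin{proof}
By Propositions~\ref{prop:large}, \ref{prop:A} and~\ref{prop:BC}, the pair is of type A or B and $\Omega\Phi_i$ is an H-retract. In particular, the homology of $\Omega\Phi_i$ is free and even. If its first nonzero reduced homology lies in degree $2m$, then by the Hurewicz theorem the first nonzero homology of $(X_i,\tilde M)$ is
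\[
H_{2m+2}(X_i,\tilde M)\cong H_{2m}(\Omega\Phi_i).
\]
On the other hand, the Leray spectral sequence gives $H^a(X_i,\tilde M;\Q)=0$ for $a\le c+1$. Hence $2m\ge c\ge3$, and so $H_2(\Omega\Phi_i)=0$.

The space $\Omega\Phi_i$ is not contractible. Otherwise $\tilde M\to X_i$ would be a homology equivalence. A subgroup $\Z^s$ of finite index in $\pi_1(M)$ acts freely and properly on both spaces, so $\tilde M/\Z^s\to X_i/\Z^s$ would also be a homology equivalence. This is impossible, since the source is a closed orientable manifold and the target has smaller dimension.

Theorem~\ref{thm:retract} now gives $m=3$, so $c\le6$. In type B this leaves only $(\so(8),\fg_2)$, with $\eps=0$. In type A it leaves the following pairs.
\begin{itemize}
\item $(\so(K+1),\so(K))$ for $K=4,5,6,7$, with $\eps=2,5,9,14$.
\item $(\so(K+2),\so(K))$ for $K=5,6,7$, with $\eps=1,4,8$.
\item $(\su(4),\su(3))$, $(\fg_2,\su(3))$ and $(\so(7),\fg_2)$, with $\eps=3,2,7$.
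\item $(\so(10),\so(7))$ and $(\su(3),\su(2))$, with $\eps=0$.\qedhere
\end{itemize}
\end{proof}

\subsection{Counting the large factors}
The inequality in Theorem~\ref{B} follows from \eqref{eq:main}, Lemma~\ref{lm:one} and the next lemma.

\begin{lemma}\label{lm:count}
At most $\delta$ of the numbers $\eps_i$ are positive.
\end{lemma}

\begin{proof}
Let these be $\eps_1,\dots,\eps_r$, with $r\ge1$. Let $L=L_1\times\dots\times L_r$ and $X=\tilde M/L$, and let $\Phi$ be the homotopy fiber of $\tilde M\to X$. By Lemma~\ref{lm:one}, Proposition~\ref{prop:A} applies. Thus $\Omega\Phi$ is an H-retract of $\Omega\tilde M$, and every $L$-orbit is a product $O_1\times\dots\times O_r$ of $3$-connected orbits.

Let $M_i$ be the quotient of $\tilde M$ by the product of all factors of $L$ other than $L_i$. The fibers of $M_i\to X$ are the $O_i$. We claim that the natural maps
\[
\bigoplus_iH^a(X,M_i;\Q)\to H^a(X,\tilde M;\Q),\qquad H^a(X,M_i;\Q)\to H^a(X_i,\tilde M;\Q)
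\]
are isomorphisms for $a\le8$. All spaces involved map properly to $X$, so we may compare the Leray spectral sequences over $X$. On the stalks of degree $a$, the two maps are, with rational coefficients,
\[
\bigoplus_i\tilde H^{a-1}(O_i)\to\tilde H^{a-1}\Big(\prod_lO_l\Big),\qquad
\tilde H^{a-1}(O_i)\to\Big(\tilde H^*(O_i)\otimes H^*\Big(\prod_{l\ne i}O_l\Big)\Big)^{a-1}.
\]
By the K\"unneth formula they are injective, and they are bijective for $a-1\le7$. This proves the claim.

By Lemma~\ref{lm:one}, $H^a(X_i,\tilde M;\Q)$ vanishes for $a<8$ and is nonzero for $a=8$. Hence $H^a(X,\tilde M;\Q)$ vanishes for $a<8$ and has dimension at least $r$ for $a=8$. As the homology of $\Omega\Phi$ is free, this space is $5$-connected and $H_6(\Omega\Phi)$ has rank at least $r$. Theorem~\ref{thm:retract} gives $r\le\delta$.
\end{proof}

\subsection{The case of equality}
Assume $\dim I(M)=2\dim G-s+14\delta$. Then all the above estimates are equalities. In particular, $I(M)^0\to T^s$ is onto and $\dim\fl_0/\fp=\dim G'$. So $I(M)^0$ is transitive, with Lie algebra $\R^s\oplus\fl_0$ and isotropy algebra $\fp$. Exactly $\delta$ of the pairs $(\fl_i,\fn_i)$ are $(\so(8),\so(7))$, and $\eps_i=0$ for all others. Since $\so(7)$ has trivial centralizer in $\so(8)$, we obtain a splitting of homogeneous spaces
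\[
\tilde M=\R^s\times(S^7)^\delta\times M'',
\]
where the remaining $L_i$ act only on $M''$.

Suppose one of the remaining factors has $\fn_i\ne0$. Then it is large. The inclusion of $\Omega\Phi_i$ factors through $\Omega M''$, so $(\Omega S^7)^\delta\times\Omega\Phi_i$ is an H-retract of $\Omega\tilde M$. By Lemma~\ref{lm:one} it is $5$-connected and its sixth homology has rank greater than $\delta$. This contradicts Theorem~\ref{thm:retract}.

The last part of Lemma~\ref{lm:ineq} now shows that $M''$ is a simply connected compact Lie group $G''$, acted on by left and right translations. The isotropy representations of the spheres and of the simple factors of $G''$ are nontrivial, irreducible and pairwise inequivalent. Hence the metric on $\tilde M$ is a product of a flat metric, round metrics and a biinvariant metric.

Finally, $(S^7)^\delta\times G''\simeq G'\cong(S^7)^\delta\times G^\flat$. Multiplying by $\Spin(7)^\delta$, we see that $\Spin(8)^\delta\times G''$ and $\Spin(8)^\delta\times G^\flat$ are homotopy equivalent. Homotopy equivalent compact connected Lie groups are locally isomorphic~\cite{scheerer}, so $G''\cong G^\flat$. This completes the proof of Theorems~\ref{A} and~\ref{B}.\qed

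\begin{remark}
If $M$ is a closed Riemannian manifold homotopy equivalent to $G\times(S^7)^a$, then $M\times\Spin(7)^a$ is homotopy equivalent to $G\times\Spin(8)^a$. Applying Theorem~\ref{B} to this product gives $\dim I(M)\le N(G)+28a$. Thus $N(G\times(S^7)^a)=N(G)+28a$.
\end{remark}

\section{Open Questions}

Section~\ref{sec:actions} uses little about $M$ beyond its H-space structure and the form of its cohomology. One may therefore ask whether an analogue of Theorem~\ref{B} holds for all closed manifolds which are H-spaces. This would require a proof of Theorem~\ref{thm:retract} which does not go through the list of simple groups. It would also be interesting to determine the degree of symmetry of all Stiefel manifolds. Their loop spaces do split in certain dimensions, so a finer obstruction than the one used here is needed.

\end{document}
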